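\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathbb H}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title[Herv\'e's theorem on bounded symmetric domains]{Herv\'e's theorem for polydiscs and its failure\\ on other bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a compact holomorphic self-map, without fixed point, of a finite product of Hilbert balls, exactly $r$ of which have dimension greater than one. We prove that the orbits of $f$ accumulate in the closures of at most $\max\{1,r\}$ boundary components, and that this number is optimal for every such product. In particular, on a polydisc of any dimension, one coordinate of the iterates $(f^n)$ converges to a unimodular constant. For $r\geq 2$, optimality disproves the Denjoy--Wolff theorem proposed for bounded symmetric domains, which asks for a single boundary component. That statement also fails on every irreducible domain of finite rank at least two, except possibly the Lie balls and five further domains.
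\end{abstract}

\maketitle

\section{Introduction}

If a holomorphic self-map $f$ of the unit disc $\mathbb D$ has no fixed point, then its iterates $f^n$ converge to a point of the unit circle. This theorem of Denjoy and Wolff remains true on Euclidean balls \cite{he2} and, for compact maps, on Hilbert balls \cite{cm}. On the bidisc the iterates may diverge, but Herv\'e \cite{he1} proved in 1954 that one of their two coordinates converges to a unimodular constant. In other words, all orbits accumulate in the closure of one boundary component.

Chu and Rigby \cite[Section 6]{cr2} proposed the last statement as the Denjoy--Wolff theorem for bounded symmetric domains. They proved it, in finite rank, for those limit functions of $(f^n)$ which have weakly closed range. Chu \cite{chu} has since obtained it for all limit functions, provided that the limit points of a suitable orbit lie in the extended Shilov boundary. Without such hypotheses, the known results for polydiscs \cite{ar} and for products of Hilbert balls \cite{cr1} only confine the limit points to a larger part of the boundary. Bracci and \"Okten record the polydisc case as a conjecture \cite[Conjecture 5.1]{bo}. They also ask, at the end of \cite{bo}, whether one coordinate of the iterates converges on any product of convex domains in each of which the Denjoy--Wolff theorem holds.

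In this paper, we show that the proposed theorem is true for all polydiscs and false in general, and we find its exact replacement for products of Hilbert balls. Suppose that $r$ of the factors have dimension greater than one. We prove in Theorem \ref{main} that the ranges of \emph{all} limit functions of a fixed-point free compact holomorphic self-map are covered by the closures of $\max\{1,r\}$ boundary components. The polydisc conjecture is the case $r=0$ (Corollary \ref{poly}). In Theorem \ref{counter} we construct a map on $(\mathbb B_2)^r$, where $\mathbb B_2$ is the Euclidean ball in $\mathbb C^2$, which needs $r$ components. The bound is therefore optimal for every product of Hilbert balls. The additional hypotheses in \cite{cr2} and \cite{chu} cannot be removed, already for $\mathbb B_2\times\mathbb B_2$, and the question of Bracci and \"Okten on products has a negative answer. Example \ref{cartan} transfers the construction to irreducible domains.

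Both halves of the paper concern orbits which stay near a horosphere. A disc factor offers such an orbit only one direction of escape, and we show that motion in this direction either has a nonzero limiting velocity or is negligible beside the motion in other factors. A ball of higher dimension also offers complex tangential directions, in which an orbit can be stopped and brought back.

We first fix some notation. A bounded symmetric domain $D$ of finite rank is realised as the open unit ball of a JB*-triple $V$. The boundary components of $\partial D$ are the sets $e+(V_0(e)\cap D)$, where $e$ is a nonzero tripotent with Peirce $0$-space $V_0(e)$ (see \cite[Section 6]{cr2}). Their closures are convex subsets of $\partial D$, and we need no further Jordan theory for the main results. The Kobayashi distance, which holomorphic maps do not increase, is denoted by $\kappa$.

A map $f:D\to D$ is \emph{compact} if $f(D)$ is relatively compact in $V$, which is automatic in finite dimensions. The \emph{limit set} $T(f)$ consists of the norm limit points of all orbits $(f^n(x))$, $x\in D$. It contains the range of every limit function, that is, of every locally uniform limit of a subsequence of $(f^n)$. We use the known fact that
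\begin{equation}\label{kkr}
T(f)\subset\partial D\quad\text{if $f$ is compact, holomorphic and fixed-point free}
\end{equation}
(\cite{kkr}, see also \cite[Section 6]{cr2}).

Let $B$ be a Hilbert ball, that is, the open unit ball of a nonzero complex Hilbert space, and let $\xi\in\partial B$. The Cayley transform at $\xi$,
\[
z(x)=\frac{1+\langle x,\xi\rangle}{1-\langle x,\xi\rangle},\qquad
u(x)=\frac{x-\langle x,\xi\rangle\xi}{1-\langle x,\xi\rangle},
\]
maps $B$ biholomorphically onto $\{(z,u)\in\mathbb C\times\xi^\perp:\re z>\|u\|^2\}$. Put
\begin{align*}
Y(x)&=\re z(x)-\|u(x)\|^2=\frac{1-\|x\|^2}{|1-\langle x,\xi\rangle|^2},\\
\Phi(x,x')&=z(x)+\overline{z(x')}-2\langle u(x),u(x')\rangle .
\end{align*}
The horoballs at $\xi$ are the sets $\{Y>\lambda\}$, and
\begin{equation}\label{cosh}
\cosh\kappa(x,x')=\frac{|1-\langle x,x'\rangle|}{\sqrt{(1-\|x\|^2)(1-\|x'\|^2)}}
=\frac{|\Phi(x,x')|}{2\sqrt{Y(x)Y(x')}} .
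\end{equation}
These formulae, and the inequality $\|x-x'\|^2\leq 2|1-\langle x,x'\rangle|$ on $\overline B$, give the following facts about sequences in $B$.
\begin{enumerate}
\item[(B1)] If $w_n\to\xi$ and $\kappa(w_n,w_n')$ is bounded, then $w_n'\to\xi$.
\item[(B2)] If $|z(w_n)|\to\infty$, or if $\|w_n\|\to1$ and $\inf_nY(w_n)>0$, then $w_n\to\xi$.
\item[(B3)] If $w_n\to\xi$, then $\exp 2(\kappa(x,w_n)-\kappa(0,w_n))\to 1/Y(x)$. Consequently $|\log Y(x)-\log Y(x')|\leq2\kappa(x,x')$.
\end{enumerate}
For $B=\mathbb D$ we have $u=0$ and $Y=\re z$, and $z$ maps $\mathbb D$ onto the right half-plane $\HH$, where
\begin{equation}\label{sinh}
\sinh\kappa(\alpha,\beta)=\frac{|\alpha-\beta|}{2\sqrt{\re\alpha\,\re\beta}}\qquad(\alpha,\beta\in\HH).
\end{equation}

\section{Invariant horoballs in products of Hilbert balls}

In Sections 2--4, $D=D_1\times\dots\times D_p$ is a product of Hilbert balls with coordinate maps $\pi_j$, and $f:D\to D$ is compact, holomorphic and fixed-point free. We write $\kappa_j(x,x')$ for the distance between $\pi_jx$ and $\pi_jx'$, so that $\kappa=\max_j\kappa_j$, and we put
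\[
x_n=f^n(0),\qquad \delta_n=\kappa(0,x_n).
\]
Then $\kappa(x_n,x_{n+m})\leq\delta_m$, and $\delta_n\to\infty$ by \eqref{kkr} and compactness.

Let $J\subset\{1,\dots,p\}$ be nonempty and let points $\xi_j\in\partial D_j$ be given for $j\in J$. We regard the corresponding functions $z_j,u_j,Y_j$ as functions on $D$, and set $Y_J=(Y_j)_{j\in J}$. Inequalities between real vectors are meant coordinatewise. For $c\in[0,\infty)^J$, let
\[
h_c(x)=\max_{j\in J}\frac{c_j}{Y_j(x)} .
\]
A vector $c\in(0,\infty)^J$ will be called a \emph{weight on $J$ for} a self-map $g$ of $D$ if $h_c\circ g\leq h_c$. Equivalently, for all $t>0$,
\[
Y_J(x)\geq tc\quad\Longrightarrow\quad Y_J(g(x))\geq tc .
\]
The existence of a weight for $f$ is the Wolff theorem of \cite{cr1,cr2}. We need a version which places the weight on coordinates that are nearly the farthest from the origin at prescribed times. Its proof adapts Karlsson's argument with record times \cite{ka}, which is applied to the polydisc in \cite{bo}.

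\begin{lem}\label{wolff}
Suppose that $n_i\to\infty$ and that, for some constant $K$,
\[
\delta_{n_i-m}\leq\delta_{n_i}+K+2\log(1+m)\qquad(0\leq m\leq n_i).
\]
After passing to a subsequence of $(n_i)$, there are a nonempty set $J$, points $\xi_j\in\partial D_j$ $(j\in J)$ and a weight on $J$ for $f$, such that the sequence $\delta_{n_i}-\kappa_j(0,x_{n_i})$ is bounded for each $j\in J$.
\end{lem}

\begin{proof}
By compactness and a diagonal argument, we may assume that $x_{n_i}$ converges to a point $(\xi_1,\dots,\xi_p)$ and that the limits
\[
c^m_j=\lim_i\exp2\bigl(\kappa_j(0,x_{n_i-m})-\delta_{n_i}\bigr)\leq e^{2K}(1+m)^4
\]
exist for all $j$ and all $m\geq0$. As $\max_jc^0_j=1$, the set $J_0=\{j:c_j^0>0\}$ is nonempty. For $j\in J_0$, the sequence $\delta_{n_i}-\kappa_j(0,x_{n_i})$ is bounded, and so $\xi_j\in\partial D_j$.

Since $\kappa(x_{n_i-m},x_{n_i})\leq\delta_m$, we have $c^m_j=0$ for $j\notin J_0$, and (B1) gives $\pi_jx_{n_i-m}\to\xi_j$ for $j\in J_0$. Hence by (B3),
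\[
\lim_i\exp2\bigl(\kappa(x,x_{n_i-m})-\delta_{n_i}\bigr)=h_{c^m}(x)\qquad(x\in D),
\]
where $c^m=(c^m_j)_{j\in J_0}$. The inequality $\kappa(f(x),x_{n_i-m})\leq\kappa(x,x_{n_i-m-1})$ now yields $h_{c^m}\circ f\leq h_{c^{m+1}}$.

For $0<\theta<1$, the coordinatewise supremum $c(\theta)=\sup_m\theta^mc^m$ is finite and nonzero, and
\[
h_{c(\theta)}\circ f=\sup_m\theta^mh_{c^m}\circ f\leq\theta^{-1}h_{c(\theta)} .
\]
Let $c$ be a limit point of $c(\theta)/\max_jc_j(\theta)$ as $\theta\to1$. Then $c\neq0$ and $h_c\circ f\leq h_c$, so we can take $J=\{j\in J_0:c_j>0\}$.
\end{proof}

The logarithmic term in Lemma \ref{wolff} is there to accommodate the next estimate.

\begin{lem}\label{slow}
Suppose that $\log Y_j(x_n)$ is bounded, for some $j$ and some $\xi_j\in\partial D_j$. Then there is a constant $K$ such that
\[
\kappa_j(x_n,x_{n+m})\leq K+2\log(1+m)\qquad(n,m\geq0).
\]
\end{lem}

\begin{proof}
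Write $\Phi_{n,l}=\Phi(\pi_jx_n,\pi_jx_l)$ and $U_n=u_j(x_n)$. By \eqref{cosh}, the numbers $|\Phi_{n,n}|$ and $|\Phi_{n,n+1}|$ have a common bound $K_1$. Also $\|U_{n+1}-U_n\|^2\leq\re\Phi_{n,n+1}\leq K_1$. The identity
\[
\Phi_{n,l+1}=\Phi_{n,l}+\Phi_{l,l+1}-\Phi_{l,l}-2\langle U_n-U_l,\,U_{l+1}-U_l\rangle
\]
gives $|\Phi_{n,n+m+1}|\leq|\Phi_{n,n+m}|+2K_1(1+m)$. Hence $|\Phi_{n,n+m}|\leq K_1(1+m)^2$ by induction, and another use of \eqref{cosh} completes the proof.
\end{proof}

\section{Angular derivatives and minimal weights}

We now study the weights whose index set is as small as possible. The tool is a Julia--Carath\'eodory lemma, of the kind proved for polydiscs in \cite{ab} and \cite{amy}. We include a proof of the form needed here.

Fix $J$ and $(\xi_j)_{j\in J}$. For $\zeta\in\HH^J$, let $\iota(\zeta)\in D$ be the point which has $z_j=\zeta_j$ and $u_j=0$ for $j\in J$, and whose other coordinates are $0$.

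\begin{lem}\label{julia}
Let $\phi:D\to\HH$ be holomorphic. Then
\[
\phi^\infty(\zeta)=\lim_{t\to+\infty}\phi(\iota(t\zeta))/t
\]
exists and is holomorphic on $\HH^J$. It is positively homogeneous of degree one, and is real and nonnegative on $(0,\infty)^J$. For $y\in(0,\infty)^J$, the following hold.
\begin{enumerate}
\item[\rm(i)] If $Y_J(x)\geq y$, then $\re\phi(x)\geq\phi^\infty(y)$.
\item[\rm(ii)] If $\re\zeta\geq y$, then $\re\phi^\infty(\zeta)\geq\phi^\infty(y)$.
\item[\rm(iii)] Let $g:D\to D$ be holomorphic and $F=((z_j\circ g)^\infty)_{j\in J}$. If $Y_J(x)\geq y$, then $Y_J(g(x))\geq F(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the classical Julia--Carath\'eodory theorem, $\psi(t)/t$ has a limit in $[0,\infty)$ as $t\to+\infty$, for each holomorphic $\psi:\HH\to\HH$. So the limit defining $\phi^\infty$ exists, and is nonnegative, on $(0,\infty)^J$. The functions $\phi(\iota(t\,\cdot))/t$, $t\geq1$, have positive real part and are bounded at one point, hence are locally bounded. As $(0,\infty)^J$ is a set of uniqueness, they converge locally uniformly on $\HH^J$. Homogeneity is clear.

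By \eqref{cosh}, $t^{-1}\exp 2\kappa(x,\iota(ty))$ tends to $\max_{j\in J}y_j/Y_j(x)$, which is at most $1$ if $Y_J(x)\geq y$. The Schwarz--Pick lemma gives
\[
\re\phi(\iota(ty))\leq e^{2\kappa(x,\iota(ty))}\re\phi(x),
\]
and (i) follows. For (ii), apply (i) to $\iota(t\zeta)$ and $ty$, divide by $t$ and let $t\to\infty$.

For (iii), take $j\in J$ and $a\in\xi_j^\perp$. The holomorphic function
\[
\phi_a=(z_j-2\langle u_j,a\rangle+\|a\|^2)\circ g
\]
has real part $(Y_j+\|u_j-a\|^2)\circ g>0$. Since $\|u_j\|^2\leq\re z_j$, we have $u_j(g(\iota(t\zeta)))=O(\sqrt t)$, and so $\phi_a^\infty=F_j$. Now apply (i) to $\phi_a$ with $a=u_j(g(x))$.
\end{proof}

We call the map $F$ in (iii) the \emph{angular derivative of $g$ on $J$}. The next three lemmas are proved under the following hypothesis.
\begin{equation}\tag{H}\label{H}
\text{For no $j$ does the sequence $(\pi_jx_n)$ converge to a point of $\partial D_j$.}
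\end{equation}
Let $q\geq1$ and $x\in D$. The distances $\kappa(x_{qn+s},f^{qn}(x))$, for $n\geq0$ and $0\leq s<q$, are bounded. By (B1) and (B2), hypothesis \eqref{H} therefore implies that neither $|z_j(f^{qn}(x))|$ nor $Y_j(f^{qn}(x))$ tends to infinity with $n$.

\begin{lem}\label{minimal}
Assume \eqref{H}, and suppose that there is a weight on $J$ for $f$. Then there are a nonempty set $C\subset J$, an iterate $g=f^q$ and a weight $v$ on $C$ for $g$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The angular derivative $F$ of $g$ on $C$ fixes $v$. The matrix $P=F'(v)$ is nonnegative and satisfies $Pv=v$, and some power of $P$ has only positive entries.
\item[\rm(ii)] For each $x\in D$ we have $Y_C(g^n(x))\to M(x)v$, where
\[
\min_{j\in C}Y_j(x)/v_j\leq M(x)<\infty .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Among the nonempty subsets of $J$ which carry a weight for some iterate $f^q$, $q\geq1$, choose a minimal one, $C$. Let $c$ be such a weight for $g=f^q$, and let $F$ be the angular derivative of $g$ on $C$. From $Y_C(g(\iota(tc)))\geq tc$ we get $F(c)\geq c$. By Lemma \ref{julia}(ii) and homogeneity, $F$ maps $\HH^C$ into itself and preserves order on $(0,\infty)^C$. Induction shows, for $l\geq1$ and $y\in(0,\infty)^C$, that
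\begin{equation}\label{iter}
\begin{split}
\re\zeta\geq y\ &\Longrightarrow\ \re F^l(\zeta)\geq F^l(y),\\
Y_C(x)\geq y\ &\Longrightarrow\ Y_C(g^l(x))\geq F^l(y).
\end{split}
\end{equation}
The sequence $F^n(c)$ increases and is dominated by $Y_C(g^n(\iota(c)))$. By \eqref{H}, none of its coordinates tends to infinity. Its limit $v$ is fixed by $F$, and is a weight for $g$ by \eqref{iter}. Monotonicity shows that $P$ is nonnegative, and homogeneity that $Pv=v$.

Suppose that every power of $P$ has a zero entry. Then $P$ is either reducible, or irreducible with period greater than one. In both cases there are $l\geq1$ and a nonempty proper subset $C'$ of $C$ such that $(P^l)_{jk}=0$ for $j\in C'$ and $k\notin C'$. Let $w$ be the vector which is $0$ on $C'$ and agrees with $v$ on $C\setminus C'$. For $j\in C'$, the function
\[
\psi(\tau)=F^l_j(v+\tau w)-v_j\qquad(\re\tau>-1)
\]
is holomorphic, with $\psi(0)=\psi'(0)=0$. By \eqref{iter}, $\re\psi(\tau)\geq0$ for $\re\tau\geq0$. A nonzero leading term $a\tau^d$ with $d\geq2$ would violate this inequality near $0$. Hence $\psi\equiv0$.

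Now let $Y_{C'}(x)\geq tv|_{C'}$. For $\tau>-1$ close enough to $-1$ we have $Y_C(x)\geq t(v+\tau w)$, and therefore $Y_j(g^l(x))\geq tv_j$ for $j\in C'$. So $v|_{C'}$ is a weight for $g^l$, contrary to the minimality of $C$. This proves (i).

The sequence $\min_{j\in C}Y_j(g^n(x))/v_j$ increases to a limit $M=M(x)$, which is finite by \eqref{H}. If (ii) fails, there are $k\in C$ and $\vp>0$ such that $Y_k(g^n(x))\geq Mv_k+\vp$ for infinitely many $n$. Let $y$ be obtained from $Mv$ by adding $\vp$ to the $k$-th coordinate. Along these $n$ we have $Y_C(g^n(x))\geq(1-o(1))y$, so \eqref{iter} gives $M\geq\min_jF^l_j(y)/v_j$ for every $l$. Choose $l$ such that $P^l=(F^l)'(Mv)$ has positive entries. As $F^l$ preserves order, $F^l_j(y)>Mv_j$ for all $j$, which is a contradiction.
\end{proof}

\section{Iteration on products of Hilbert balls}

The main step is to show that a minimal set $C$ consisting of discs cannot be responsible for the escape of the orbit. For the next two lemmas we assume \eqref{H}, take $C,g,v$ from Lemma \ref{minimal}, and suppose that $D_j=\mathbb D$ for all $j\in C$.

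Divide each $z_j$, $j\in C$, by $M(0)v_j$. This identifies $D$ with $\HH^C\times D'$, where $D'$ is the product of the other factors, if any. In these coordinates we may take $v=\one=(1,\dots,1)$. The matrix $P$ is then stochastic, $M=\lim_n\re z_j\circ g^n$ for every $j\in C$, and the orbit $a_n=x_{qn}$ has the form
\[
a_n=(\zeta_n,w_n)\in\HH^C\times D',\qquad\re\zeta_n\to\one .
\]
We give $\mathbb C^C$ the maximum norm and put $R_n=\exp\kappa(a_0,a_n)$, so that $R_n\to\infty$.

\begin{lem}\label{linear}
Let $\phi:D\to\HH$ be holomorphic, with $\re\phi\geq\min_{j\in C}\re z_j$ and $\re\phi(a_n)\to1$. Let $L$ be the differential of $\phi^\infty$ at $\one$. Then $L\one=1$ and
\[
\phi(a_n)=L\zeta_n+o(R_n).
\]
\end{lem}

\begin{proof}
The first hypothesis gives $\phi^\infty(\one)\geq1$. The second gives $\phi^\infty(\one)\leq1$, because $\re\phi(a_n)\geq\phi^\infty(\re\zeta_n)$. So $L\one=\phi^\infty(\one)=1$ by homogeneity. The coefficients of $L$ are nonnegative by Lemma \ref{julia}(ii).

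Let $\mu(\zeta)$ be the mean of the coordinates of $\zeta\in\mathbb C^C$, and for small $\vp>0$ put
\[
\Lambda\zeta=\vp\zeta+(1-\vp)\mu(\zeta)\one .
\]
The matrix $\Lambda$ is real, fixes $\one$, maps $\HH^C$ into itself and satisfies $\|\Lambda^{-1}\|\leq2/\vp$. For $y\in(0,\infty)^C$ we have $\|\Lambda y/\mu(y)-\one\|\leq\vp|C|$. Near $\one$, Taylor's formula reads $\phi^\infty(y)=Ly+O(\|y-\one\|^2)$. By homogeneity there is thus $K>0$ such that, for all small $\vp$,
\[
\phi^\infty(\Lambda y)>(1-K\vp^2)L\Lambda y\qquad(y\in(0,\infty)^C).
\]
It follows from Lemma \ref{julia}(i) that
\[
\psi(\zeta,w)=\phi(\Lambda\zeta,w)-(1-K\vp^2)L\Lambda\zeta
\]
maps $D$ into $\HH$.

Put $b_n=(\Lambda^{-1}\zeta_n,w_n)$. Since $\re\Lambda^{-1}\zeta_n\to\one$, these points eventually lie in $D$, and $\re\psi(b_n)\to K\vp^2$. Fix $m$ such that, for all $n\geq m$, the coordinates of $\zeta_n$ and of $\Lambda^{-1}\zeta_n$ have real parts in $[1/2,2]$ and $\re\psi(b_n)\leq2K\vp^2$. We have $\sinh\kappa(a_m,a_{m+n})\leq R_n/2$. Using \eqref{sinh} three times, we obtain in turn
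\begin{gather*}
\|\zeta_{m+n}-\zeta_m\|\leq2R_n,\qquad \sinh\kappa(b_m,b_{m+n})\leq4R_n/\vp,\\
|\psi(b_{m+n})-\psi(b_m)|\leq16K\vp R_n .
\end{gather*}
Now $\psi(b_{m+n})=\phi(a_{m+n})-(1-K\vp^2)L\zeta_{m+n}$. The differences $\phi(a_{m+n})-\phi(a_n)$ and $\zeta_{m+n}-\zeta_n$ are bounded in $n$, by \eqref{sinh} and the inequality $\kappa(a_n,a_{m+n})\leq\kappa(a_0,a_m)$. Hence
\[
\limsup_n\frac{|\phi(a_n)-L\zeta_n|}{R_n}\leq16K\vp+2K\vp^2,
\]
and we let $\vp\to0$.
\end{proof}

\begin{lem}\label{discs}
For each $j\in C$, we have $\delta_n-\kappa_j(0,x_n)\to\infty$.
\end{lem}

\begin{proof}
Lemma \ref{linear}, applied to the functions $z_k\circ g$ for $k\in C$, gives $\zeta_{n+1}=P\zeta_n+o(R_n)$. As $\zeta_{n+1}-\zeta_n$ is bounded, we get $\zeta_n-P\zeta_n=o(R_n)$. A stochastic matrix with a positive power fixes only the multiples of $\one$. Therefore
\begin{equation}\label{diag}
\zeta_n=\alpha_n\one+o(R_n)\quad\text{for some }\alpha_n\in\mathbb C .
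\end{equation}

To estimate $\alpha_n$, we renormalise the iterates in the manner of Pommerenke \cite{po}. The holomorphic functions
\[
\sigma_n=z_j\circ g^n-i\im z_j(a_n):D\to\HH
\]
satisfy $\sigma_n(a_0)\to1$, so they are locally uniformly bounded, and $\re\sigma_n\to M$ pointwise. On the intersection of the unit ball $D$ with a finite dimensional subspace, every subsequential limit has real part $M$ and value $1$ at $a_0=0$, and is thereby determined. By Montel's theorem, $(\sigma_n)$ converges pointwise on $D$. The limit $\sigma$ is locally bounded and holomorphic on finite dimensional sections, hence holomorphic.

Since $\re\sigma=M=M\circ g$, we have $\sigma\circ g=\sigma+ib$ for a real constant $b$, and
\[
z_j(a_{n+1})-z_j(a_n)=\sigma_n(a_1)-\sigma_n(a_0)\to ib .
\]
If $b\neq0$, then $|z_j(a_n)|\to\infty$, which \eqref{H} excludes. So $\sigma(a_n)=1$ for all $n$. As $M\geq\min_{k\in C}\re z_k$, Lemma \ref{linear} applies to $\sigma$. It provides a functional $L$ with $L\one=1$ and $L\zeta_n=o(R_n)$. By \eqref{diag}, $\alpha_n=o(R_n)$, and hence $\zeta_n=o(R_n)$.

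Now \eqref{sinh} gives $\exp\kappa_j(a_0,a_n)=o(R_n)$. This is the assertion along the multiples of $q$, and it extends to all $n$ because $\kappa(x_n,x_{n+1})\leq\delta_1$.
\end{proof}

For $\xi\in\partial D_j$, the set
\[
\Gamma_j(\xi)=\{x\in\overline D:\pi_jx=\xi\}
\]
is the closure of the boundary component $D_1\times\dots\times\{\xi\}\times\dots\times D_p$. We can now prove the Denjoy--Wolff theorem for products of Hilbert balls.

\begin{thm}\label{main}
Let $D=D_1\times\dots\times D_p$ be a product of Hilbert balls, exactly $r$ of which have dimension greater than one. Let $f:D\to D$ be a compact holomorphic map without fixed point. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] There are $j$ and $\xi\in\partial D_j$ such that $\pi_j\circ f^n\to\xi$ locally uniformly on $D$.
\item[\rm(ii)] There are a set $I$ of at least two indices, with $\dim D_j>1$ for all $j\in I$, and points $\xi_j\in\partial D_j$ such that $T(f)\subset\bigcup_{j\in I}\Gamma_j(\xi_j)$.
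\end{enumerate}
In particular, $T(f)$ is covered by the closures of at most $\max\{1,r\}$ boundary components of $\partial D$.
\end{thm}

\begin{proof}
If \eqref{H} fails, then (i) holds by (B1), with uniform convergence on every $\kappa$-bounded set. Assume \eqref{H}. Let $I$ be the set of those $j$ for which $\dim D_j>1$ and $\log Y_j(x_n)$ is bounded for some choice of $\xi_j\in\partial D_j$. Put $\beta_n=\max_{j\in I}\kappa_j(0,x_n)$, with $\beta_n=0$ if $I$ is empty. We claim that the nonnegative sequence $\delta_n-\beta_n$ is bounded.

Otherwise there are $n_i\to\infty$ such that
\[
\delta_{n_i}-\beta_{n_i}=\max_{n\leq n_i}(\delta_n-\beta_n)\to\infty .
\]
By Lemma \ref{slow}, for $0\leq m\leq n_i$,
\[
\delta_{n_i-m}-\delta_{n_i}\leq\beta_{n_i-m}-\beta_{n_i}\leq K+2\log(1+m).
\]
Apply Lemma \ref{wolff}, and then Lemma \ref{minimal}. Along a subsequence of $(n_i)$, the resulting set $C$ has the property that $\delta_{n_i}-\kappa_j(0,x_{n_i})$ is bounded for all $j\in C$. By Lemma \ref{discs}, some $j\in C$ has $\dim D_j>1$. For this $j$, the sequence $Y_j(x_{qn})$ has a finite positive limit by Lemma \ref{minimal}(ii), so $\log Y_j(x_n)$ is bounded by (B3). Thus $j\in I$, and $\delta_{n_i}-\beta_{n_i}\leq\delta_{n_i}-\kappa_j(0,x_{n_i})$ is bounded. This contradiction proves the claim.

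It follows that $I\neq\emptyset$ and $\beta_n\to\infty$. For $j\in I$, fix $\xi_j$ as in the definition of $I$. Let $\eta=\lim_kf^{n_k}(x)\in T(f)$. Passing to a subsequence, we have $\|\pi_jx_{n_k}\|\to1$ for some $j\in I$. Then $\pi_jx_{n_k}\to\xi_j$ by (B2), and $\pi_j\eta=\xi_j$ by (B1). This gives the inclusion in (ii). Finally, if $I$ were a singleton $\{j\}$, compactness would give $\pi_jx_n\to\xi_j$, contrary to \eqref{H}.
\end{proof}

Alternative (ii) cannot occur for $r\leq1$. This extends Herv\'e's theorem to every dimension and proves \cite[Conjecture 5.1]{bo}.

\begin{cor}\label{poly}
Let $f$ be a holomorphic self-map of the polydisc $\mathbb D^p$ without fixed point. Then one coordinate of $(f^n)$ converges locally uniformly to a constant of modulus one. Likewise, for a fixed-point free compact holomorphic self-map of $B\times\mathbb D^p$, where $B$ is a Hilbert ball, one coordinate of the iterates converges to a constant of norm one.
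\end{cor}

\section{Orbits accumulating in several boundary components}

Let $r\geq2$. In this section we show that alternative (ii) of Theorem \ref{main} may require $r$ indices. The map will be the time-one map of an explicit flow on $S^r$, where
\[
S=\{(y,w)\in\mathbb C^2:\re y>(\im w)^2\}.
\]
For each $\gamma>0$, the substitution
\begin{equation}\label{cayley}
z=(y+w^2/2)/\gamma,\qquad u=w/\sqrt{2\gamma}
\end{equation}
maps $S$ biholomorphically onto $\{\re z>|u|^2\}$. It therefore identifies $S$ with $\mathbb B_2$, and the point $(\gamma,0)$ with the origin.

Let $N$ be an integer, large enough in terms of $r$ for the numerical inequalities below, and put $N_k=N^{40^k}$ for $k\geq0$. For even $k\geq2$, define $j(k)\in\{1,\dots,r\}$ by $j(k)\equiv k/2\pmod r$. For $k\geq1$ and $1\leq j\leq r$, let
\[
b_k=\begin{cases}N_{k-2}^{-1/5}&(k\text{ even})\\ 0&(k\text{ odd}),\end{cases}\qquad d_k=b_kN_k\in[0,N_k],
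\]
\[
A_j=\{k\geq2\text{ even}:j(k)=j\}\cup\{k\geq1\text{ odd}:j(k+1)\neq j\}.
\]
If $l\in A_j$ is even, then neither $l-1$ nor $l-2$ belongs to $A_j$. Since $N_{k+1}^{-1/5}=N_k^{-8}$, we have
\begin{equation}\label{gap}
\sum_{k\geq1}b_k\leq1,\qquad \sum_{l\in A_j,\ l>k}b_l\leq2N_k^{-8}\quad(k\in A_j).
\end{equation}
On $S^r$, with coordinates $(y_j,w_j)$, write $y=\sum_jy_j$, $|w|^2=\sum_j|w_j|^2$ and
\[
Q_k=N_k^3+\frac12\sum_{j=1}^rw_j^2,\qquad\rho_k=y+Q_k,\qquad\lambda_k=\frac{N_k^2}{\rho_k}.
\]
We consider the autonomous system
\begin{equation}\label{ode}
\dot w_j=-\sum_{k\in A_j}\lambda_k(w_j-d_k),\qquad
\dot y_j=y\sum_{k\in A_j}\frac{\lambda_k(w_j-d_k)^2}{\rho_k}\qquad(1\leq j\leq r).
\end{equation}
On real points, the $k$-th term pulls $w_j$ towards $d_k$ at a rate close to $1/N_k$, and it fades once $|w|^2$ is much larger than $N_k^3$. Each even term drives one coordinate outwards, and the preceding odd term brings all the others back. The second equation is chosen so that the flow preserves $S^r$.

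\begin{lem}\label{flow}
The system \eqref{ode} generates a semigroup $(f_t)_{t\geq0}$ of holomorphic self-maps of $S^r$.
\end{lem}

\begin{proof}
On $S^r$ we have $\re\rho_k>N_k^3+|w|^2/2\geq|Q_k|$. Hence
\begin{equation}\label{size}
|\lambda_k|\leq1/N_k,\qquad|w_j-d_k|^2\leq4|\rho_k| .
\end{equation}
The $k$-th terms in \eqref{ode} are thus bounded by $|w_j|/N_k+b_k$ and $4|y|/N_k$. So the series define a holomorphic vector field on $S^r$ of at most linear growth.

Put $v=w_j-d_k$, so that $\im v=\im w_j$, and note that $y/\rho_k^2=1/\rho_k-Q_k/\rho_k^2$. The $k$-th terms contribute to the time derivative of $\re y_j-(\im w_j)^2$ the product of $N_k^2$ and
\[
\re\Bigl(\frac{v^2}{\rho_k}-\frac{Q_kv^2}{\rho_k^2}\Bigr)+2\im v\,\im\frac v{\rho_k}
=\re\frac{|v|^2}{\rho_k}-\re\frac{Q_kv^2}{\rho_k^2}
\geq|v|^2\,\frac{\re\rho_k-|Q_k|}{|\rho_k|^2}\geq0 .
\]
Therefore $\re y_j-(\im w_j)^2$ does not decrease along solutions. Together with linear growth, this keeps each forward solution in a compact subset of $S^r$ on bounded time intervals. Solutions thus exist for all $t\geq0$, and they depend holomorphically on the initial point.
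\end{proof}

\begin{lem}\label{orbit}
The solution of \eqref{ode} with $y_j(0)=1/r$ and $w_j(0)=0$ for all $j$ is real, and each $y_j(t)$ has a finite limit $\gamma_j>0$. Put $t_k=N_k^{3/2}$. As $k\to\infty$ through odd values,
\[
w_{j(k+1)}(t_k)\to\infty\qquad\text{and}\qquad\max_{j\neq j(k+1)}|w_j(t_k)|\to0 .
\]
\end{lem}

\begin{proof}
The field is real at real points, so the solution is real and $\lambda_k>0$. By \eqref{ode}, each $y_j$ is nondecreasing and each $w_j$ is nonnegative. Since $\lambda_kd_k\leq b_k$ and each even $k$ lies in only one set $A_j$, \eqref{gap} gives $|w(t)|\leq\sum_jw_j(t)\leq t$.

Let $t^*\in(0,\infty]$ be the supremum of the times at which $y\leq2$. Until we show that $t^*=\infty$, all times and intervals of integration are restricted to $[0,t^*)$. From the definition of $\lambda_k$,
\begin{align}
\lambda_k(t)&\geq1/(2N_k)&&\text{if }t\leq N_k^{3/2},\label{l1}\\
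\textstyle\sum_{i\geq k}\lambda_i(t)&\leq2/N_k&&\text{for all }t,\label{l2}\\
\textstyle\sum_{i\leq k}\lambda_i(t)&\leq4N_k^2\,t^{-3/2}&&\text{if }|w(t)|\geq t^{3/4}.\label{l3}
\end{align}

\emph{Step 1.} We show that
\begin{equation}\label{lower}
w_{j(k)}(t)>t^{3/4}\qquad(k\geq2\text{ even},\ N_{k-2}\leq t\leq N_k).
\end{equation}
It is enough to prove this under the assumption that $|w(\tau)|\geq\tau^{3/4}$ for $N_0\leq\tau<t$. Indeed, there can then be no first time $t\geq N_0$ with $|w(t)|\leq t^{3/4}$, so the assumption always holds.

Let $j=j(k)$ and $t/2\leq\tau<t$. An index $i\in A_j$ with $i<k$ satisfies $i\leq k-3$. Such indices exist only if $k\geq4$, and then $\tau\geq N_{k-2}/2\geq16N_{k-3}^4\geq N_0$. By \eqref{l3}, the sum of $\lambda_i(\tau)$ over these indices is at most $1/\tau$. By \eqref{l2}, the sum over $i\geq k$ is at most $2/\tau$. Also $\lambda_kd_k\geq b_k/2$ by \eqref{l1}. Hence
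\[
\dot w_j(\tau)\geq\frac{b_k}2-\frac{3w_j(\tau)}{\tau},\qquad\text{that is,}\qquad
\frac{d}{d\tau}\bigl(\tau^3w_j(\tau)\bigr)\geq\frac{b_k\tau^3}2 .
\]
Integrating over $[t/2,t]$ and using $b_k\geq t^{-1/5}$, we get $w_j(t)\geq b_kt/9\geq t^{4/5}/9>t^{3/4}$. This proves \eqref{lower}. In particular, the bound in \eqref{l3} holds for all $t\geq N_0$.

\emph{Step 2.} We show that $t^*=\infty$. By \eqref{ode},
\[
\frac{d}{dt}\log y=\sum_{j=1}^r\sum_{k\in A_j}\frac{\lambda_k(w_j-d_k)^2}{\rho_k}.
\]
Fix $j$ and $k\in A_j$, and put $v=w_j-d_k$. On $[0,N_k]$ we have $|v|\leq N_k$, so the integral of $\lambda_kv^2$ over this interval is at most $N_k^2$.

Next consider $[N_k,N_k^6]$. Whenever $w_j\geq N_k$, the terms of $\dot w_j$ with index at most $k$ are nonpositive, and so $\dot w_j\leq2N_k^{-8}$ by \eqref{gap}. Hence $w_j\leq2N_k$ and $|v|\leq2N_k$ on this interval. Write $\dot v=-\lambda_kv+E$, where $E$ collects the terms of index different from $k$. By \eqref{gap}, \eqref{l2} and \eqref{l3},
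\[
|E|\leq2N_k\Bigl(4N_{k-1}^2\,t^{-3/2}+\frac2{N_{k+1}}\Bigr)+2N_k^{-8}.
\]
As $N_{k-1}^2=N_k^{1/20}$ and $N_{k+1}=N_k^{40}$, the integral of $|E|$ over $[N_k,N_k^6]$ is at most $N_k$. From $\lambda_kv^2=vE-v\dot v$ we deduce
\[
\int_{N_k}^{N_k^6}\lambda_kv^2\,dt\leq2N_k^2+\tfrac12v(N_k)^2\leq3N_k^2 .
\]

On $[0,N_k^6]$ we now use $\rho_k\geq N_k^3$, and beyond it \eqref{size} and \eqref{l3}. This gives
\[
\int_0^{t^*}\frac{\lambda_kv^2}{\rho_k}\,dt\leq\frac4{N_k}+\int_{N_k^6}^\infty16N_k^2\,t^{-3/2}\,dt\leq\frac{36}{N_k}.
\]
Summing over $j$ and $k$, and recalling that $y(0)=1$, we obtain $\log y\leq72r/N_1<\frac12\log2$ on $[0,t^*)$. Hence $t^*=\infty$, and $y_j$ increases to a limit $\gamma_j\in[1/r,2]$.

\emph{Step 3.} Let $k$ be odd. Since $N_{k-1}\leq t_k\leq N_{k+1}$, \eqref{lower} gives $w_{j(k+1)}(t_k)>t_k^{3/4}$. If $j\neq j(k+1)$, then $k\in A_j$ and $d_k=0$. On $[N_k,t_k]$, the estimates \eqref{gap}, \eqref{l1} and \eqref{l3} yield
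\[
\dot w_j\leq-\frac{w_j}{2N_k}+4N_{k-1}^3N_k^{-3/2}+2N_k^{-8}\leq-\frac{w_j}{2N_k}+N_k^{-5/4}.
\]
As $w_j(N_k)\leq N_k$, it follows that
\[
0\leq w_j(t_k)\leq N_k\exp\bigl(-(N_k^{1/2}-1)/2\bigr)+2N_k^{-1/4},
\]
and the right-hand side tends to $0$.
\end{proof}

\begin{thm}\label{counter}
Let $r\geq2$ and $\xi\in\partial\mathbb B_2$, and let $e_j=(0,\dots,0,\xi,0,\dots,0)$ with $\xi$ in the $j$-th place. There is a fixed-point free holomorphic self-map $f$ of $(\mathbb B_2)^r$ with an orbit which accumulates at each of $e_1,\dots,e_r$. No coordinate of this orbit converges, and $T(f)$ cannot be covered by the closures of fewer than $r$ boundary components of $\partial((\mathbb B_2)^r)$.
\end{thm}

\begin{proof}
Identify the $j$-th copy of $S$ with $\mathbb B_2$ by \eqref{cayley}, with $\gamma=\gamma_j$, and by the Cayley transform at $\xi$. Let $f=f_1$, and let $a$ be the initial point in Lemma \ref{orbit}. The times $t_k$ are integers. By Lemma \ref{orbit} and (B2), $f^{t_k}(a)\to e_j$ as $k\to\infty$ through the odd values with $j(k+1)=j$. The orbit is thus unbounded for $\kappa$, so $f$ has no fixed point, and none of the coordinates of the orbit converges.

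For $i\neq j$, the midpoint of $e_i$ and $e_j$ has norm $1/2$. Hence a convex subset of the boundary contains at most one of the points $e_1,\dots,e_r$.
\end{proof}

Let $W_r$ be the $\ell^\infty$-sum of $r$ copies of the Hilbert space $\mathbb C^2$, whose open unit ball is $(\mathbb B_2)^r$. We say that a Banach space $W$ is a \emph{linear retract} of $V$ if there are linear contractions $\alpha:W\to V$ and $\beta:V\to W$ such that $\beta\alpha$ is the identity. Then $\alpha$ is an isometry, and the relation is transitive.

\begin{cor}\label{sharp}
Let $D$ be the open unit ball of a finite-rank JB*-triple which has $W_r$ as a linear retract, where $r\geq2$. Then $D$ has a fixed-point free compact holomorphic self-map whose limit set cannot be covered by the closures of fewer than $r$ boundary components of $\partial D$. In particular, the number $\max\{1,r\}$ in Theorem \ref{main} is optimal for every product of Hilbert balls.
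\end{cor}

\begin{proof}
Take $f$ from Theorem \ref{counter}. The self-map $\alpha f\beta$ of $D$ has finite dimensional range, so it is compact. Its iterates are $\alpha f^n\beta$, and the orbit of $\alpha(a)$ accumulates at $\alpha(e_1),\dots,\alpha(e_r)$. We conclude as in the preceding proof. For a product of Hilbert balls with $r\geq2$, project orthogonally onto a plane in each factor of dimension greater than one, and onto $0$ in the others. For $r\leq1$, optimality only says that $T(f)\neq\emptyset$.
\end{proof}

\begin{exam}\label{cartan}
The failure of the Denjoy--Wolff theorem with one boundary component is not confined to reducible domains. By Corollary \ref{sharp}, it occurs whenever $W_2$ is a linear retract. Write $M_{m,n}$ for the complex $m\times n$ matrices with the operator norm. The block diagonal matrices
\[
\begin{pmatrix}a&b&0&0\\0&0&c&d\end{pmatrix},\qquad
\begin{pmatrix}a&b&0\\0&0&c\\0&0&d\end{pmatrix}
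\]
form isometric copies of $W_2$, and deleting the off-diagonal blocks is contractive. So $W_2$ is a linear retract of $M_{2,4}$ and of $M_{3,3}$. Taking corners, and transposing if necessary, covers the Type I Cartan factors $\mathcal L(\mathbb C^m,H)$ with $2\leq m\leq\dim H$ and $m+\dim H\geq6$.

The maps
\[
x\in M_{3,3}\mapsto\begin{pmatrix}0&x\\ \mp x^t&0\end{pmatrix}
\]
are isometries, and taking the upper right block is a contractive left inverse. This covers the antisymmetric (Type II) and symmetric (Type III) $n\times n$ matrices for $n\geq6$.

For the two exceptional factors, write the complex Cayley algebra as $\mathcal Q\oplus\mathcal Q\ell$, where $\mathcal Q\cong M_{2,2}$ is the complex quaternion algebra. The automorphism $a+b\ell\mapsto a-b\ell$, applied entrywise, is an isometric involution of each factor, and its average with the identity is a contractive projection. The ranges are the $1\times2$ matrices over $\mathcal Q$ and the hermitian $3\times3$ matrices over $\mathcal Q$. Under the standard identifications these are $M_{2,4}$ and the antisymmetric $6\times6$ matrices. So Types V and VI are covered as well.
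\end{exam}

\begin{rem}
The irreducible domains of finite rank at least two which Example \ref{cartan} does not cover are the Lie balls, and the unit balls of $M_{2,3}$, of the antisymmetric $5\times5$ matrices and of the symmetric $n\times n$ matrices for $n=3,4,5$. We do not decide whether one boundary component suffices for these. Every bounded symmetric domain of dimension at most three, other than the three-dimensional Lie ball, is covered by Corollary \ref{poly}. That Lie ball is therefore the only possible counterexample of smaller dimension than $\mathbb B_2\times\mathbb B_2$.
\end{rem}

\end{document}
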